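\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Hw}{\mathcal{H}\omega}
\newcommand{\eqb}{=_{\beta}}
\newcommand{\tows}{\rightarrow_{w}^{\ast}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Bluebirds, mockingbirds and the $\omega$-rule]{The $\omega$-rule does not give
bluebirds and mockingbirds a fixed-point combinator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Imamura proved that no combination $Y$ of the combinators $B$, $M$ and $I$ satisfies
$Yx=x^{r}(Yx)$, $r\geq1$, under weak equality, and asked what happens under
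$\beta\eta$-conversion. We show that the equation fails even in the theory $\Hw$, which
identifies all unsolvable terms and is closed under the $\omega$-rule. This decides the
question for every theory in Barendregt's kite. The basis may be enlarged by $K$, the Church
numerals, all proper combinators of one variable, and more. We also determine exactly which
parenthesis-free proper combinators yield a fixed-point combinator when added to $B$, $M$,
$I$ and $K$. The proof rests on an invariant of $\Hw$ obtained from runs of Krivine's machine.
\end{abstract}

\maketitle

\section*{Introduction}

Can a fixed-point combinator be assembled from the bluebird $B=\lambda xyz.x(yz)$ and the
mockingbird $M=\lambda x.xx$? The question is Smullyan's~\cite{Smu85,TLCA}, and its answer
depends on how the equation $Yx=x(Yx)$ is read. McCune and Wos~\cite{MW91} and
Statman~\cite{Sta93} ruled out a reduction from left to right. Imamura ruled out weak
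equality: by \cite[Theorem~3.1]{Ima26a},
\[
Yx\neq_{w}x^{r}(Yx)\qquad(r\geq1)
\]
for every $x$-free combination $Y$ of $B$, $M$ and $I$. He left open the case of
$\beta\eta$-conversion \cite[Section~5]{Ima26a}, after pointing out a gap in an earlier
argument of Statman~\cite{Sta11}.

The equality cannot be made arbitrarily coarse. Statman's term $T=BM(B(BM)B)$ has the
B\"ohm tree of a fixed-point combinator~\cite{Sta93,Sta11}, so it is one in the theory
$\mathcal{B}$ of B\"ohm trees. It is also one in every finite $BM$-algebra~\cite{Ima26b}.
Now consider the standard $\lambda$-theories that make up Barendregt's kite
\cite{Bar84,IMP19}. Each of them either contains $\mathcal{B}$ or is contained in $\Hw$. The
second group consists of $\lambda\beta$, $\lambda\beta\eta$, $\lambda\omega$, $\mathcal{H}$,
$\mathcal{H}\eta$ and $\Hw$. The strongest negative answer available in this range is
therefore the one for $\Hw$, a theory whose proofs are infinite and whose set of theorems is
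$\Pi^{1}_{1}$-complete~\cite{IS06}.

We obtain that answer, for a larger basis. Call a closed term $p$ \emph{strict} if $px$ has a
head normal form with head variable $x$. Let $\A$ be the least set of closed terms that
contains $B$, $K$ and $I$, is closed under application and $\beta\eta$-conversion, and
satisfies
\[
p,q\in\A\text{ strict}\quad\Longrightarrow\quad Spq\in\A .
\]
It contains $M=SII$, the Church numerals, and all proper combinators of one variable. Our
main result, Theorem~\ref{thm:main}, is that
\[
\Hw\nvdash Yx=x^{r}(Yx)\qquad(Y\in\A,\ r\geq1).
\]
In particular, the answer to the $\beta\eta$-problem is negative. Theorem~\ref{thm:dichotomy}
shows that the basis cannot be enlarged by any further parenthesis-free proper combinator:
adding one to $B,M,I,K$ yields a fixed-point combinator, even under weak equality.

We keep the plan of~\cite{Ima26a}, which is to find a quantity that grows along an infinite
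computation and is incompatible with a shift by $r$. The trace invariant used there does not
respect $\beta$-conversion, so we need another one. We follow a \emph{thread} in a run of
Krivine's machine~\cite{Kri07}: an argument is called, it receives an argument which is
called in turn, and so on. Passing through a thread, up to the maximal sensible theory, turns
out to be invariant under $\Hw$. For $Y\in\A$ the run of $Yx$ has a thread with longer and
longer waits, and no run contains such a thread together with a delayed copy of it.

Several ingredients are borrowed. Sets of processes closed under anti-reduction come from
Krivine's realisability~\cite{Kri09}. Lemma~\ref{lem:context} is a context lemma in the style
of Milner~\cite{Mil77}, and Lemma~\ref{lem:exists} adapts Tait's computability
argument~\cite{Tai67}. Our forms play the role of Statman's polynomials~\cite{Sta11}. Timing
head reductions in order to separate terms with equal B\"ohm trees is the idea behind clocked
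B\"ohm trees~\cite{EHKP14}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:invariant} constructs the
invariant. The two theorems are proved in Section~\ref{sec:main} and illustrated in
Section~\ref{sec:examples}. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terms and theories}

We follow \cite{Bar84}. As usual $I=\lambda x.x$, $K=\lambda xy.x$ and
$S=\lambda xyz.xz(yz)$. We write $s^{r}t$ for $s(s(\cdots(st)))$ with $r$ copies of $s$, and
$\overline{n}$ for the $n$-th Church numeral. Weak reduction and weak equality of combinatory
terms are written $\tows$ and $=_{w}$. Weakly equal terms have $\beta$-equal translations.

A term has a head normal form (hnf), or is \emph{solvable}, exactly when its head reduction
terminates. The length $\ell(t)$ of that reduction satisfies $\ell(t)\leq\ell(ts)$ and
$\ell(t)\leq\ell(t[s/y])$.

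The theory $\Hw$ is the least $\lambda$-theory that identifies all unsolvable terms and is
closed under the $\omega$-rule: if $PN=QN$ for every closed $N$, then $P=Q$. It contains
$\beta\eta$-conversion and is closed under substitution. We write $\simeq$ for equality in
the maximal sensible theory $\mathcal{H}^{\ast}$.

\begin{fact}[{\cite[Sections 16.2 and 17.2]{Bar84}}]\label{fact:hstar}
\leavevmode
\begin{enumerate}
\item The $\lambda$-theory $\simeq$ identifies all unsolvable terms and is closed under the
$\omega$-rule. Hence it contains $\Hw$.
\item If $P\simeq Q$ and $P$ has an hnf, then so does $Q$. Once the two hnfs are
$\eta$-expanded to have the same binders, they have the same head variable and the same
number of arguments, and corresponding arguments are related by $\simeq$.
\end{enumerate}
\end{fact}

In particular, $\overline{m}\simeq\overline{n}$ only if $m=n$.

\subsection{Proper combinators}

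A \emph{proper combinator} is a term $P=\lambda x_{1}\dots x_{n}.t$ in which $t$ is built
from $x_{1},\dots,x_{n}$ by application. In combinatory logic it is a constant with the rule
$Px_{1}\cdots x_{n}\rightarrow_{w}t$. Its \emph{word} lists the indices of the leaves of $t$
from left to right. We call $P$
\begin{itemize}
\item \emph{ordered} if its word is strictly increasing;
\item \emph{tame} if its word is $a\cdots a\,b_{1}\cdots b_{m}$ with
$a<b_{1}<\dots<b_{m}$ and $m\geq0$;
\item \emph{parenthesis-free} if $t$ has the shape $x_{i_{1}}x_{i_{2}}\cdots x_{i_{L}}$.
\end{itemize}
Thus $B$, $M$, $I$, $K$, the Church numerals and the proper combinators of one variable are
tame. For a closed term $F$ put $F_{(j)}:=B^{j}F$, so that
$F_{(j)}Qx_{1}\cdots x_{j}\tows F(Qx_{1}\cdots x_{j})$. The first part of the next lemma is
classical~\cite{CF58}.

\begin{lem}\label{lem:tame}
If $\lambda x_{1}\dots x_{n}.t$ is ordered, then $Qx_{1}\cdots x_{n}\tows t$ for some
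combination $Q$ of $B,K,I$. Every tame proper combinator belongs to $\A$.
\end{lem}

\begin{proof}
Use induction on $n$, taking $Q=I$ for $n=1$. If some $x_{i}$ is absent from $t$, obtain $Q'$
for the other variables and take $K_{(i-1)}Q'$. Otherwise $t$ has a subterm $x_{i}x_{i+1}$.
Replace it by a single variable, obtain $Q'$, and take $B_{(i-1)}Q'$.

Let $P$ be tame. Unused initial variables can be restored with $K$, so assume that the first
leaf is $x_{1}$ and that $x_{1}$ occurs $k$ times. Giving these occurrences distinct variables
produces a strict ordered combinator $Q_{1}\in\A$. The terms $Q_{j+1}:=SQ_{j}I$ are strict and
lie in $\A$, and $Q_{k}=_{\beta\eta}P$.
\end{proof}

\subsection{Processes}

A \emph{process} $t\star\pi$ consists of a term $t$, its \emph{head}, and an infinite
sequence $\pi$ of terms, its \emph{stack}. The positions of the stack are called
\emph{cells}. Krivine's machine has two steps, \emph{push} and \emph{pop}:
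\[
ts\star\pi\to t\star s\cdot\pi,\qquad
\lambda y.t\star s\cdot\pi\to t[s/y]\star\pi .
\]
It is deterministic and stops only when the head is a variable. The \emph{run} of a process
is the sequence of states it passes through. We extend $\simeq$ to stacks and processes
componentwise.

\begin{lem}\label{lem:first}
If $p\simeq p'$ and $p\to^{\ast}z\star\rho$ for a variable $z$, then
$p'\to^{\ast}z\star\rho'$ for some $\rho'\simeq\rho$.
\end{lem}

\begin{proof}
Write $p=t\star s_{1}\cdot s_{2}\cdots$ and $p'=t'\star s'_{1}\cdot s'_{2}\cdots$. For some
$k$ we have $\rho=b_{1}\cdots b_{m}\cdot s_{k+1}\cdot s_{k+2}\cdots$ and
$ts_{1}\cdots s_{k}\eqb zb_{1}\cdots b_{m}$. By Fact~\ref{fact:hstar}, the head reduction of
$t's'_{1}\cdots s'_{k}$ ends in a term $\lambda y_{1}\dots y_{l}.zb'_{1}\cdots b'_{m+l}$ with
$b'_{j}\simeq b_{j}$ for $j\leq m$ and $b'_{m+j}\simeq y_{j}$ for $j\leq l$. The run of $p'$
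carries out this reduction with $s'_{k+j}$ substituted for $y_{j}$, which gives the claim.
\end{proof}

\section{An invariant}\label{sec:invariant}

The results of this section hold for arbitrary $\lambda$-terms.

\subsection{Recurrent sets}

\begin{defi}
A set $\X$ of closed processes is \emph{recurrent} if
\begin{enumerate}
\item[(R1)] it is closed under $\simeq$ among closed processes;
\item[(R2)] every member reaches a member in one or more steps;
\item[(R3)] $ts_{1}\cdots s_{k}$ is solvable for all $k$ whenever
$t\star s_{1}\cdot s_{2}\cdots\in\X$.
\end{enumerate}
A process \emph{meets} $\X$ if its run contains a member of $\X$.
\end{defi}

Fix a recurrent set $\X$. By (R2) and determinism,
\begin{equation}\label{eq:step}
\text{if $p\to p'$, then $p$ meets $\X$ if and only if $p'$ does.}
\end{equation}
For closed terms write $P\approx Q$ if $P\simeq Q$ and, for every closed stack $\pi$, the
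process $P\star\pi$ meets $\X$ exactly when $Q\star\pi$ does.

\begin{lem}\label{lem:context}
Let $\sigma,\tau$ be substitutions by closed terms with $\sigma(z)\approx\tau(z)$ for every
variable $z$. For any process $p$, if $p^{\sigma}$ meets $\X$, then so does $p^{\tau}$.
\end{lem}

\begin{proof}
We use induction on the number $n$ of steps in which $p^{\sigma}$ reaches $\X$.

Suppose first that the head of $p$ is not a variable. If $n=0$, then $p^{\tau}\in\X$ by (R1).
If $n>0$, take the step $p\to p_{1}$. It gives $p^{\sigma}\to p_{1}^{\sigma}$ and
$p^{\tau}\to p_{1}^{\tau}$, and the induction hypothesis applies to $p_{1}$.

Now let $p=z\star\pi$. The process $\sigma(z)\star\pi$ has the same $\sigma$-instance as $p$,
and its head is not a variable. By the case just treated, $\sigma(z)\star\pi^{\tau}$ meets
$\X$. Since $\sigma(z)\approx\tau(z)$, so does $\tau(z)\star\pi^{\tau}=p^{\tau}$.
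\end{proof}

\begin{thm}[Invariance under $\Hw$]\label{thm:invariance}
Let $P,Q$ be closed terms with $\Hw\vdash P=Q$, let $\pi$ be a closed stack, and let $\X$ be
recurrent. Then $P\star\pi$ meets $\X$ if and only if $Q\star\pi$ does.
\end{thm}

\begin{proof}
Extend $\approx$ to open terms by requiring it for all closed instances. This is an
equivalence relation, and we check that it has the closure properties defining $\Hw$. The
requirement concerning $\simeq$ is supplied each time by Fact~\ref{fact:hstar}(1).

The $\beta$-axiom holds by \eqref{eq:step}. Compatibility with application is
Lemma~\ref{lem:context} for $p=z_{1}z_{2}\star\pi$. The $\omega$-rule holds because every
closed stack has the shape $N\cdot\pi$ with $N$ closed, and $PN\star\pi\to P\star N\cdot\pi$.
If $P\approx Q$, then for closed $N$
\[
(\lambda y.P)N\approx P[N/y]\approx Q[N/y]\approx(\lambda y.Q)N,
\]
so $\lambda y.P\approx\lambda y.Q$ by the $\omega$-rule.

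Finally, suppose that $P\star s_{1}\cdot s_{2}\cdots$ meets $\X$. By (R3) some
$Ps_{1}\cdots s_{k}$ is solvable, and hence so is $P$. Thus no closed instance of an
unsolvable term meets $\X$ on any stack, and $\approx$ identifies all unsolvable terms.
\end{proof}

\subsection{Threads}

\begin{defi}\label{def:entry}
Let $p$ be a closed process whose $i$-th cell holds $s$. Put a fresh variable $z$ in that
cell, and run the machine with the extra step $z\star\rho\to s\star\rho$. Each use of this
step determines a state $s\star\rho[s/z]$ in the run of $p$, which we call an \emph{entry} of
the $i$-th cell of $p$.

A \emph{thread} is an infinite sequence of states $q_{0},q_{1},\dots$ of a run, with
positions $i_{0},i_{1},\dots$, such that $q_{n+1}$ is an entry of the $i_{n}$-th cell of
$q_{n}$ for every $n$.
\end{defi}

\begin{lem}\label{lem:copy}
Let $(q_{n},i_{n})_{n}$ be a thread, and let $p_{m}\simeq q_{m}$ be closed. The run of
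$p_{m}$ contains a thread $(p_{n},i_{n})_{n\geq m}$ with $p_{n}\simeq q_{n}$ for all
$n\geq m$. Consequently, if every $q_{n}$ has the solvability property in \textup{(R3)}, then
the set of closed processes that are $\simeq$ to some $q_{n}$ is recurrent.
\end{lem}

\begin{proof}
Let $p\simeq q$ be closed, with $s'$ and $s$ in their $i$-th cells, and put the same variable
$z$ in both cells. By Lemma~\ref{lem:first}, if the second process reaches $z\star\rho$, then
the first reaches $z\star\rho'$ with $\rho'\simeq\rho$. Then $s'\star\rho'\simeq s\star\rho$,
and the argument can be repeated. So for each $j$, if the $i$-th cell of $q$ has a $j$-th
entry, then that of $p$ has one too, and the two entries are related by $\simeq$. This gives
the first claim. Condition (R2) follows, since a closed head must make at least one step
before an entry occurs. Conditions (R1) and (R3) are immediate.
\end{proof}

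\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
For every $Y\in\A$ and every $r\geq1$,
\[
\Hw\nvdash Yx=x^{r}(Yx).
\]
In particular, this holds for every combination $Y$ of tame proper combinators, such as
$B$, $M$, $I$ and $K$.
\end{thm}

The same then holds if $Y$ also involves variables other than $x$, because they can be
replaced by $I$. We first bring $Yx$ into a convenient shape, then find a thread in its run,
and then show that the waits along the thread grow.

\subsection{Forms}

Fix the variable $x$, and abbreviate $e[t/x]$ to $e[t]$.

\begin{defi}
The \emph{forms} are generated from $x$ by the four constructions
\begin{equation}\label{eq:forms}
ab,\qquad \lambda u.a,\qquad \lambda uv.a(uv),\qquad \lambda u.e[au],
\end{equation}
where $a,b,e$ are forms and $u,v$ are fresh variables.
\end{defi}

The only free variable of a form is $x$. It is the leftmost leaf of the form and of every
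abstraction inside the form. By induction on $e$, a set of terms that is closed under
\eqref{eq:forms}, with $a,b$ ranging over the set and $e$ over forms, is closed under
$t\mapsto e[t]$ for every form $e$. In particular $e[a]$ is a form when $e$ and $a$ are.

Let $t$ be any term whose leftmost leaf is the free variable $x$. Its \emph{arity} $\ar(t)$
is $1$ plus the number of abstractions on its leftmost branch, minus the number of
applications on that branch. A head step removes one of each and keeps the leaf. So $t$ has
an hnf $\lambda y_{1}\dots y_{l}.xt_{1}\cdots t_{m}$, and $\ar(t)=1+l-m$. Substitution for
variables other than $x$ changes neither $l$ nor $m$.

\begin{lem}\label{lem:form}
If $Y\in\A$ is strict, then $Yx$ is $\beta\eta$-equal to a form.
\end{lem}

\begin{proof}
Let $\C$ be the least set of closed terms that contains $\lambda x.e$ for every form $e$, and
is closed under \eqref{eq:forms} and under $(q,q')\mapsto\lambda u.q(q'u)$. It is closed
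under $p\mapsto e[p]$, and therefore under the head step of any member that is an
application.

We claim that if $p\in\C$ and $px$ is solvable, then $px$ is $\beta$-equal to a closed term
or to a form. Use induction on $\ell(px)$. If $p$ is an application, make a head step in $p$.
If $p$ is $\lambda x.e$ or $\lambda u.q$, the claim is clear. Three cases remain.
\begin{enumerate}
\item $p=\lambda uv.q(uv)$. Then $px\to\lambda v.q(xv)$, so $\ell(qx)<\ell(px)$. If $qx$ is
$\beta$-equal to a closed term, so is $px$. If $qx\eqb e$, then $px\eqb\lambda v.e[xv]$.
\item $p=\lambda u.e[qu]$. Then $px\to e[qx]$, which head reduces to a term
$\lambda\vec y.qx\vec t$. Hence $\ell(qx)<\ell(px)$, and the claim passes from $qx$ to
$e[qx]$.
\item $p=\lambda u.q(q'u)$. Then $px\to q(q'x)$, so $\ell(qx)<\ell(px)$. If $qx$ is
$\beta$-equal to a closed term, so is $px$. If $qx\eqb e$, then $q(q'x)$ head reduces to a
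term $\lambda\vec y.q'x\vec t$. Hence $\ell(q'x)<\ell(px)$, and the claim passes from $q'x$
to $e[q'x]$.
\end{enumerate}
For strict $p\in\C$, it follows that $px$ is $\beta$-equal to a form.

It remains to see that every member of $\A$ is $\beta\eta$-equal to a member of $\C$. The
terms $B,K,I$ lie in $\C$, and $\C$ is closed under application. If $p,q\in\C$ are strict,
with $px\eqb e$ and $qx\eqb e'$, then $Spq\eqb\lambda x.ee'\in\C$.
\end{proof}

\begin{lem}\label{lem:positive}
If Theorem~\ref{thm:main} fails for $r$, then there is a form $R$ with $\Hw\vdash R=x^{r}R$
in which every abstraction has positive arity.
\end{lem}

\begin{proof}
If $\Hw\vdash Yx=x^{r}(Yx)$, then $Y$ is strict by Fact~\ref{fact:hstar}. So
$\Hw\vdash e=x^{r}e$ for some form $e$. Put $D_{0}:=x$ and $D_{k+1}:=\lambda uv.D_{k}(uv)$.
Then
\[
D_{k}\,t\,s_{1}\cdots s_{k}\eqb x(ts_{1}\cdots s_{k}),\qquad\ar(D_{k})=k+1,
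\]
and all abstractions in $D_{k}$ have positive arity. Substituting $D_{k}$ for $x$ raises the
arity of every abstraction of $e$ by $k$. Take $k$ large, and let $R:=e[D_{k}]\,x\cdots x$
with $k$ arguments. Substituting $D_{k}$ in $e=x^{r}e$ and applying both sides to these
arguments gives $R=x^{r}R$.
\end{proof}

\subsection{Existence of a thread}

To run terms containing $x$, we use \emph{finite} stacks and add a third step, the
\emph{tick}
\[
x\star t\to t\star\varepsilon,
\]
where $\varepsilon$ is the empty stack. A tick requires a stack with exactly one cell. Entries
and threads are defined as before. By head normalisation and confluence, for a variable
$w\neq x$ the run of $t\star\varepsilon$ reaches a state $w\star b_{1}\cdots b_{k}$ after $n$
ticks if and only if $t\eqb x^{n}(wb'_{1}\cdots b'_{k})$ for some $b'_{1},\dots,b'_{k}$. In
that case $b_{j}\eqb b'_{j}$.

From now until the end of Section~\ref{sec:proof}, $R$ is a form as in
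Lemma~\ref{lem:positive}.

\begin{lem}\label{lem:run}
The run of $R\star\varepsilon$ has infinitely many ticks. In each of its states $t\star\rho$,
the cells hold forms and $\ar(t)$ is the length $|\rho|$ of the stack.
\end{lem}

\begin{proof}
Inspecting \eqref{eq:forms} shows that cells hold forms. Heads are forms too, apart from
terms $\lambda v.a(bv)$ with $a,b$ forms, which become forms at the next pop.

Every state $t\star s_{1}\cdots s_{k}$ satisfies $ts_{1}\cdots s_{k}\simeq x^{j}R$ for some
$j\geq1$. Indeed, push and pop preserve this. Ticks preserve it by Fact~\ref{fact:hstar} and
$R\simeq x^{r}R$. By Fact~\ref{fact:hstar} again, $ts_{1}\cdots s_{k}$ has arity $0$, that is,
$\ar(t)=k$.

A head that is an abstraction is an instance of an abstraction in $R$, so $k>0$ and a pop is
possible. If the head is $x$, then $k=1$ and a tick is possible. Hence the run never stops.
Push and pop shorten the leftmost branch of the head, so there are infinitely many ticks.
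\end{proof}

To watch all cells at once we give them \emph{names}. Each push now puts a fresh name on the
stack and records the pushed term as the \emph{value} of that name. A name that arrives at
the head is replaced by its value. Unfolding all names recovers the original run, and the
entries of a cell are the arrivals of its name at the head. The value of a name contains only
older names. A name that is still on the stack occurs in no value and nowhere else in the
state.

Write $c\succ c'$ if $c'$ is on the stack at some entry of $c$. Call a name \emph{lasting} if
an infinite $\succ$-chain starts from it.

\begin{lem}\label{lem:exists}
The run of $R\star\varepsilon$ has a lasting name.
\end{lem}

\begin{proof}
Suppose not. Then we may define, by well-founded recursion along $\succ$, that a name is
\emph{calm} if at each of its entries some name on the stack is not calm.

We claim that the run has no state $t^{\theta}\star\rho$ in which $t$ is a subterm of $R$,
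$\theta$ replaces the free variables of $t$ other than $x$ by calm names, and all names in
$\rho$ are calm. The proof is by induction on $t$.

If $t$ is a variable other than $x$, such a state is an entry of a calm name with only calm
names on the stack, which is impossible. If $t=x$, the tick leads to an entry of a calm name
with empty stack, which is also impossible. If $t$ is an abstraction, the pop leads to a
state excluded by the induction hypothesis. If $t=t_{1}t_{2}$, the push creates a name $c$
with value $t_{2}^{\theta}$. By the induction hypothesis for $t_{2}$, no entry of $c$ has
only calm names on the stack, so $c$ is calm. The state $t_{1}^{\theta}\star c\cdot\rho$ then
contradicts the induction hypothesis for $t_{1}$.

The initial state $R\star\varepsilon$ violates the claim.
\end{proof}

\subsection{Growth of delays}

\begin{defi}
Let $s$ have no free variable other than $x$. Its \emph{delay} $\delta(s)$ is the least $n$
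such that
\[
sw_{1}\cdots w_{k}\eqb x^{n}(w_{i}\,\vec t\,)
\]
for some fresh variables $w_{1},\dots,w_{k}$, some $i$ and some $\vec t$. If there is no such
$n$, then $\delta(s):=\infty$.
\end{defi}

The delay is invariant under $\beta$-conversion. In a run from $s\star\rho$, no cell of
$\rho$ is entered after fewer than $\delta(s)$ ticks.

Call a form $a$ \emph{erasing} if $az\eqb a'$ for a fresh variable $z$ and some form $a'$,
and \emph{live} otherwise. Fix a variable $z\neq x$, and define three classes of terms:
\begin{align*}
G&::=aU\mid GV\mid\lambda u.G\mid\lambda uv.G(uv)\mid\lambda u.e[Gu],\\
U&::=G\mid zV\cdots V,\\
V&::=G\mid wV\cdots V.
\end{align*}
Here $a$ is a live form, $e$ is any form, $w$ is any variable other than $x$ and $z$, and the
lists $V\cdots V$ may be empty. The terms $G$ are called \emph{guarded}. Their leftmost leaf
is $x$, and they are closed under $G\mapsto e[G]$. Each of the three classes is closed under
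application to a term of class $V$.

\begin{lem}\label{lem:tick}
If $G$ is guarded and $G\eqb xt$, then $t$ is $\beta$-equal to a term of class $U$.
\end{lem}

\begin{proof}
Use induction on the number of abstractions on the leftmost branch of $G$. Write
$G=HV_{1}\cdots V_{k}$, where $H$ is $aU$ or one of the three kinds of abstraction. Since
$G\eqb xt$, no reduct of $G$ is an abstraction. So the arguments required below are present.

If $H$ is an abstraction, one of the head reductions
\begin{align*}
(\lambda u.G')V_{1}&\to G', &
(\lambda uv.G'(uv))V_{1}V_{2}&\to^{\ast}G'(V_{1}V_{2}),\\
(\lambda u.e[G'u])V_{1}&\to e[G'V_{1}]
\end{align*}
applies, and the result is guarded.

Let $H=aU$, and write $a=a_{0}a_{1}\cdots a_{j}$ with $a_{0}$ not an application. If
$a_{0}=x$, then $j=k=0$ and $t\eqb U$. If $a_{0}$ is an abstraction and finds among the
$a_{i}$ the one or two arguments that it needs, then $a$ head reduces to a form, which is
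again live. The case $a=\lambda u.a'$ is excluded because $a$ is live. The remaining cases are
\begin{align*}
a&=\lambda uv.a'(uv), & aUV_{1}&\to^{\ast}a'(UV_{1}),\\
a&=(\lambda uv.a'(uv))b, & aU&\to^{\ast}a'(bU),\\
a&=\lambda u.e[a'u], & aU&\to e[a'U].
\end{align*}
In each of them, $a$ would be erasing if $a'$ or $b$ were. So $a'$ and $b$ are live, and the
result is guarded. All these head reductions lower the induction parameter.
\end{proof}

For the next two lemmas, let $s,s_{1},\dots,s_{m}$ be forms with $\delta(s)<\infty$. Let
$\sigma$ substitute $s$ for $z$ and $s_{j}$ for $y_{j}$.

\begin{lem}\label{lem:slow}
If $G$ is guarded, with free variables among $x,z,y_{1},\dots,y_{m}$, then
$\delta(G^{\sigma})>\delta(s)$.
\end{lem}

\begin{proof}
Suppose that $G^{\sigma}\vec w\eqb x^{n}(w_{i}\vec t\,)$. The term $G\vec w$ is guarded. The
hnf of a guarded term has head $x$, and has as many binders and arguments as the hnf of its
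$\sigma$-instance. So Lemma~\ref{lem:tick} can be applied repeatedly, until we obtain
$G\vec w\eqb x^{k}(z\vec V)$ with $1\leq k\leq n$. Then
$s\vec V^{\sigma}\eqb x^{n-k}(w_{i}\vec t\,)$. As $w_{i}$ does not occur in $s$, the run of
$s\star\vec V^{\sigma}$ enters one of its cells within $n-k$ ticks. Hence
$\delta(s)\leq n-k<n$.
\end{proof}

\begin{lem}\label{lem:cells}
Let $a$ be a form. Run $azy_{1}\cdots y_{m}\star\varepsilon$ with the extra steps that
replace $z$ by $s$, and $y_{j}$ by $s_{j}$, at the head. In every state $z\star\rho$ of this
run, each term $b$ of $\rho$ either is $\beta$-equal to a term $y_{j}\vec t$ or satisfies
$\delta(b^{\sigma})>\delta(s)$.
\end{lem}

\begin{proof}
All terms considered have free variables among $x,z,y_{1},\dots,y_{m}$. Call $t$
\emph{$n$-safe} if the conclusion holds for the states $z\star\rho$ reached from
$t\star\varepsilon$ within $n$ ticks. This property is invariant under $\beta$-conversion.

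Moreover, $t$ is $n$-safe if it becomes so when some occurrences of variables $y_{j}$ are
replaced by $s_{j}$. Indeed, the states with head $z$ in the two runs correspond, and
corresponding cells have the same $\sigma$-instance. Since each $s_{j}$ has leftmost leaf
$x$, the replacement cannot make a term $\beta$-equal to some $y_{j}\vec t$ unless it was so
already.

We claim that such replacements and $\beta$-conversions turn every term $aV_{1}\cdots V_{k}$,
with $a$ any form, into a form or a guarded term. Use induction on the total size of
$V_{1},\dots,V_{k}$, the case $k=0$ being trivial. If $V_{1}=y_{j}\vec V'$, replace its head
by $s_{j}$ and apply the induction hypothesis to $s_{j}\vec V'$. So we may assume that
$V_{1}$ has become a form or a guarded term. If it is a form, absorb it into $a$. If it is
guarded and $a$ is erasing, replace $aV_{1}$ by a $\beta$-equal form. In both cases the
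induction hypothesis applies to what is left. If $V_{1}$ is guarded and $a$ is live, the
whole term is guarded. This proves the claim.

Now we show by induction on $n$ that the terms $G$, $a\vec V$ and $z\vec V$ are $n$-safe.
\begin{enumerate}
\item In the run of $G$, no variable other than $x$ reaches the head before the first tick.
After that tick the head is $\beta$-equal to a term of class $U$, by Lemma~\ref{lem:tick},
and the induction hypothesis applies.
\item For $a\vec V$, use the claim and (1). A form does not contain $z$, so it is $n$-safe.
\item In the state $z\star\vec V$, each cell is headed by some $y_{j}$ or is guarded, and
Lemma~\ref{lem:slow} covers the guarded ones. The run continues as that of $s\vec V$, which
is covered by (2).
\end{enumerate}
Finally, $azy_{1}\cdots y_{m}$ is guarded if $a$ is live. If $a$ is erasing, it is
$\beta$-equal to $a'y_{1}\cdots y_{m}$ for a form $a'$.
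\end{proof}

\begin{cor}\label{cor:growth}
The run of $R\star\varepsilon$ contains a thread $q_{n}=h_{n}\star\rho_{n}$ with
$\delta(h_{0})<\delta(h_{1})<\delta(h_{2})<\cdots$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:exists}, there is an entry $q_{-1}$ with a lasting name on its stack. Given
$q_{n-1}$, let $c_{n}$ be the \emph{deepest} lasting name on its stack. Let $q_{n}$ be an
entry of $c_{n}$ with a lasting name on its stack. This defines a thread. The head $h_{n}$ is
the unfolded value of $c_{n}$. It is a form, and $\delta(h_{n})<\infty$ because a cell of
$q_{n}$ is entered.

Fix $n\geq0$. In the state $q_{n-1}$, regard $c_{n}$ as the variable $z$, regard the names
below it as $y_{1},\dots,y_{m}$, and unfold all other names. The head applied to the cells
above $z$ is a form $a$. So Lemma~\ref{lem:cells} applies to the entry $q_{n}$, with
$s=h_{n}$.

Suppose that the cell $c_{n+1}$ of $q_{n}$ is $\beta$-equal to a term $y_{j}\vec t$. Then
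either $c_{n+1}$ is $y_{j}$, or each entry of $c_{n+1}$ leads to an entry of $y_{j}$ whose
stack contains all the names of the former stack. So $y_{j}$ is lasting, contrary to the
choice of $c_{n}$. Therefore $\delta(h_{n+1})>\delta(h_{n})$.
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}

Theorem~\ref{thm:invariance} concerns closed terms. We therefore replace $x$ by a closed term
which counts the ticks on the stack.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails. Take $R$ from Lemma~\ref{lem:positive} and the thread
$q_{n}=h_{n}\star\rho_{n}$ from Corollary~\ref{cor:growth}. Let $i_{n}\leq|\rho_{n}|$ be its
positions, and let $T_{n}$ be the number of ticks before $q_{n}$.

\emph{Step 1: the closed run.} Put
\[
Z:=\lambda abc.ca,\qquad t^{\circ}:=t[Z],\qquad
\pi_{k}:=\overline{k}\cdot I\cdot\overline{k+1}\cdot I\cdots .
\]
A tick is simulated by
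\begin{equation}\label{eq:tick}
\begin{split}
Z\star t^{\circ}\cdot\pi_{k}
&\to\lambda bc.ct^{\circ}\star\pi_{k}
\to\lambda c.ct^{\circ}\star I\cdot\pi_{k+1}
\to It^{\circ}\star\pi_{k+1}\\
&\to I\star t^{\circ}\cdot\pi_{k+1}
\to t^{\circ}\star\pi_{k+1}.
\end{split}
\end{equation}
So the run of $R^{\circ}\star\pi_{k}$ has two kinds of states. For each state $t\star\rho$
reached from $R\star\varepsilon$ after $j$ ticks, it has the \emph{main} state
$t^{\circ}\star\rho^{\circ}\cdot\pi_{k+j}$. For each tick, it has the four intermediate
states of \eqref{eq:tick}. The entries of a cell of $\rho$ correspond in the two runs.

In particular, the states
$\hat q_{n}:=h_{n}^{\circ}\star\rho_{n}^{\circ}\cdot\pi_{T_{n}+r}$ form a thread in the run
of $R^{\circ}\star\pi_{r}$. They have the property in (R3). Indeed, $h_{n}^{\circ}$ applied
to $\rho_{n}^{\circ}$ and to any even number of further cells reduces to a term
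$Zt^{\circ}$, which is solvable, and $P$ is solvable whenever $PQ$ is. By
Lemma~\ref{lem:copy}, the closed processes that are $\simeq$ to some $\hat q_{n}$ form a
recurrent set $\X$.

\emph{Step 2: a delayed copy of the thread.} We have
$Z^{r}R^{\circ}\star\pi_{0}\to^{\ast}R^{\circ}\star\pi_{r}$, so $Z^{r}R^{\circ}\star\pi_{0}$
meets $\X$. Also $\Hw\vdash R^{\circ}=Z^{r}R^{\circ}$. By Theorem~\ref{thm:invariance},
$R^{\circ}\star\pi_{0}$ meets $\X$. By Lemma~\ref{lem:copy}, its run contains a thread
$(p_{n},i_{n})_{n\geq m}$ with $p_{n}\simeq\hat q_{n}$.

For a closed term $h$, put $\nu(h):=i$ if the run of $h\star w_{1}\cdot w_{2}\cdots$, with
distinct variables $w_{j}$, stops with head $w_{i}$. By Lemma~\ref{lem:first}, $\nu$ is
invariant under $\simeq$. The head of a main state $t^{\circ}\star\rho^{\circ}\cdot\pi_{j}$
has $\nu=|\rho|+2$, because $\ar(t)=|\rho|$. The heads of the four intermediate states have
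$\nu=2,1,2,1$.

The head of $p_{n}$ has $\nu=|\rho_{n}|+2\geq3$. So $p_{n}$ is a main state. It comes from a
state $q'_{n}$ in the run of $R\star\varepsilon$ whose stack has length $|\rho_{n}|$.
Comparing the numerals in cell $|\rho_{n}|+1$ of $p_{n}$ and $\hat q_{n}$ shows that $q'_{n}$
occurs after exactly $T_{n}+r$ ticks. Moreover, $q'_{n+1}$ is an entry of the $i_{n}$-th cell
of $q'_{n}$.

\emph{Step 3: the two threads cannot coexist.} Choose $n\geq m$ with $\delta(h_{n})>r$. Then
$T_{n+1}\geq T_{n}+\delta(h_{n})>T_{n}+r$. So the states
\[
q_{n},\quad q'_{n},\quad q_{n+1},\quad q'_{n+1}
\]
occur in this order in the run of $R\star\varepsilon$. Let $c$ and $c'$ be the names in the
$i_{n}$-th cells of $q_{n}$ and $q'_{n}$. Thus $q_{n+1}$ is an entry of $c$, and $q'_{n+1}$
is an entry of $c'$.

At the state $q'_{n}$, the name $c$ already exists and $c'$ is on the stack. Hence $c'$
occurs neither in the value of $c$ nor, recursively, in the value of any name occurring
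there. After the entry $q_{n+1}$, therefore, $c'$ cannot reach the head before some name on
the stack of $q_{n+1}$ does. This takes at least $\delta(h_{n+1})>r$ ticks. But $q'_{n+1}$
comes exactly $r$ ticks after $q_{n+1}$, a contradiction.

The last assertion of the theorem follows from Lemma~\ref{lem:tame}.
\end{proof}

\begin{cor}
No combination of $B$, $M$, $I$ and $K$ is a fixed-point combinator under
$\beta\eta$-conversion. A theory in Barendregt's kite has a fixed-point combinator built from
$B$ and $M$ if and only if it contains $\mathcal{B}$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} covers the theories contained in $\Hw$, and Statman's term $T$ covers
those containing $\mathcal{B}$.
\end{proof}

\subsection{Parenthesis-free combinators}

\begin{thm}\label{thm:dichotomy}
Let $\mathcal{P}$ be a set of parenthesis-free proper combinators, and let $Y$ range over the
combinations of $B,M,I,K$ and members of $\mathcal{P}$. The following are equivalent.
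\begin{enumerate}
\item $Yx=_{w}x(Yx)$ for some $Y$.
\item $\Hw\vdash Yx=x^{r}(Yx)$ for some $Y$ and some $r\geq1$.
\item Some member of $\mathcal{P}$ is not tame.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:main}. Assume that
$P\in\mathcal{P}$ is not tame, and write its rule as
$Px_{1}\cdots x_{n}\rightarrow_{w}x_{i_{1}}\cdots x_{i_{L}}$. It suffices to find $Y$ and $N$
with $Yx\tows N\tows xN$.

We use two tools. First, the terms $Q$ and $E$ below exist by Lemma~\ref{lem:tame}, with $M$
and $B$ supplied as initial arguments where needed. Second, unused parameters can be
\emph{deleted}: if $Fy_{1}\cdots y_{k}\tows t$ and $y_{i}$ does not occur in $t$, then
$M_{(i-1)}F$, applied to the other parameters, reduces to $t$.

Put $h:=i_{1}$. In each case $\vec y$ denotes the remaining arguments of $P$.

Suppose first that $i_{l}<h$ for some $l$. Choose $Q$ with
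$Qxz_{2}\cdots z_{L}\tows M(Bxz_{l})$. With $h-1$ copies of $M$, we have
\[
B(PM\cdots M)Q\,x\,\vec y\tows M(BxM).
\]
Delete $\vec y$, and take $N=M(BxM)$.

Otherwise $h$ is the least letter of the word. Since $P$ is not tame, there are positions
$2\leq j<l$ such that $b:=i_{j}$ satisfies $b>h$ and $b\geq i_{l}$. There are three cases.
\begin{enumerate}
\item[(a)] $h<i_{l}<b$. Choose $Q$ with $Qz_{2}\cdots z_{L}\tows M(z_{j}z_{l})$. Let
$F:=Pu_{1}\cdots u_{b-1}$, where $u_{h}=Q$ and all other $u_{i}$ are $M$. Then
$BFBx\vec y\tows M(BxM)$, and we finish as before.

\item[(b)] $i_{l}=b$. Choose $Q$ with $Qxz_{2}\cdots z_{L}\tows x(z_{j}z_{l})$. With $h-1$
copies of $I$,
\[
B(PI\cdots I)Q\,x\,y_{h+1}\cdots y_{n}\tows x(y_{b}y_{b}).
\]
Deletion gives a term $A$ with $Axy\tows x(yy)$. Take $Y=BMA$ and $N=Ax(Ax)$.

\item[(c)] $i_{l}=h$. Choose $Q$ with $Qz_{2}\cdots z_{L}\tows Mz_{j}z_{l}$, and define $F$
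from $Q$ as in (a). Then $BFKv\vec y\tows M(Kv)Q\tows vQ$. Deletion gives a term $F'$ with
$F'v\tows vQ$. Choose $E$ with $Exuz_{2}\cdots z_{L}\tows x(uz_{2}\cdots z_{L})$. Then
\[
BF'Exz_{2}\cdots z_{L}\tows x(Qz_{2}\cdots z_{L})\tows x(z_{j}z_{j}z_{l}).
\]
Deletion gives a term $A$ with $Axuv\tows x(uuv)$. Take $Y=BM(BMA)$ and
$N=Ax(Ax)(M(Ax))$. \qedhere
\end{enumerate}
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Statman's term}

Put $A_{0}:=\lambda y.x(y(\lambda z.x(yz)))$ and $A_{n+1}:=\lambda z.x(A_{n}z)$. Then
$Tx\eqb A_{0}A_{0}$. After one tick, the run of $A_{0}A_{0}\star\varepsilon$ is in the state
$A_{0}\star A_{1}$. In general,
\[
A_{n}\star A_{n+1}\to^{\ast}A_{0}\star A_{n+1}\to^{\ast}A_{n+1}\star A_{n+2},
\]
where the first part takes $n$ ticks and the second takes one. The states
$A_{n}\star A_{n+1}$ form a thread with $\delta(A_{n})=n+1$, as in
Corollary~\ref{cor:growth}. By Theorem~\ref{thm:main}, the terms $Tx,x(Tx),x^{2}(Tx),\dots$
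are pairwise distinct in $\Hw$, although they all have the same B\"ohm tree.

\subsection{Strictness is needed}

The term $KM$ belongs to $\A$ but is not strict. Allowing it as the second argument of $S$
would give
\[
SB(KM)\eqb\lambda xy.x(yy),
\]
and $BM(SB(KM))$ is $\beta$-equal to Curry's fixed-point combinator. Put
$A:=\lambda y.x(yy)$. The state $A\star A$ recurs after every tick, so the resulting thread
has constant delay $1$, and its delayed copy is one of its own tails. What fails is
Lemma~\ref{lem:cells}: the second occurrence of $y$ is passed to the first with no $x$ in
front of it.

\section{Conclusion}\label{sec:conclusion}

The equation $Yx=x^{r}(Yx)$ has no solution in $\A$ in any theory contained in $\Hw$, whereas
$B$ and $M$ already solve it in every theory containing $\mathcal{B}$. Over $B,M,I,K$, a
parenthesis-free proper combinator produces a solution exactly when it is not tame.

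We have not obtained such a classification for proper combinators with parentheses. Tameness
still excludes a fixed-point combinator, but it is no longer necessary. For instance,
$\lambda xy.xy(xy)$ is not tame, yet it is $\beta$-equal to $BM$.

\begin{prob}
For which proper combinators $P$ is there a fixed-point combinator built from $B$, $M$, $I$,
$K$ and $P$? Can the answer differ between weak equality and $\Hw$?
\end{prob}

\end{document}
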